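# Absolute continuity of Dirichlet diffusion trees and Λ-Fleming–Viot processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X_1,X_2,\ldots$ be the final positions of particles moving in $\mathbb R^d$, as Brownian or stable processes, along an exchangeable random tree. Let $\alpha$ be the directing measure of $(X_n)$. We find the Lebesgue decomposition of $\alpha$ for every such tree: a particle falls in the absolutely continuous part exactly when a potential, determined by the tree alone, is finite at that particle. This settles Neal's question (2001) of which Dirichlet diffusion trees have a density. For Brownian motion and divergence function $c/(1-t)$, the measure $\alpha$ is absolutely continuous if $c>3d/\pi^2$ and singular otherwise. It also gives a necessary and sufficient condition, valid for every $\Lambda$, for a $\Lambda$-Fleming–Viot process to have a density at a fixed time. The method is the martingale of predictive densities of Berti, Pratelli and Rigo, evaluated at a sampled particle.

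## 1. Two problems on random trees

Fix $d\ge1$ and $0<\gamma\le2$, and put $\kappa=d/\gamma$. Let $\lambda$ be Lebesgue measure on the Borel $\sigma$-field $\mathcal B$ of $\mathbb R^d$. The *motion* is the Lévy process with characteristic function $\exp(-\sigma t|z|^\gamma)$, where $\sigma>0$. For $\gamma=2$ it is Brownian motion. Its density
$$p_t(x)=t^{-\kappa}p_1(t^{-1/\gamma}x)$$
is continuous, symmetric, strictly positive and maximal at $0$.

A *genealogy* is a symmetric random array $T=(T_{ij})_{i,j\ge1}$ with values in $[0,1]$ such that
$$T_{ii}=0,\qquad T_{ik}\le\max(T_{ij},T_{jk}).$$
Particles $i$ and $j$ separate at time $1-T_{ij}$. Particle $i$ starts at a random point $Z_i\in\mathbb R^d$, and $Z_i=Z_j$ whenever $T_{ij}<1$. The law of $(T,Z)$ is assumed invariant under finite permutations of the labels. Let $\mathcal T=\sigma(T,Z)$.

Given $\mathcal T$, paths $W_i:[0,1]\to\mathbb R^d$ are built as follows. The path $W_1-Z_1$ is a copy of the motion. For $n>1$, take $j<n$ minimizing $T_{jn}$. Then $W_n-Z_n$ agrees with $W_j-Z_j$ up to time $1-T_{jn}$ and has fresh increments afterwards. Thus increments along disjoint parts of the tree are independent. The sequence $X_i=W_i(1)$ is exchangeable, and we denote by $\alpha$ its directing measure:
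$$\frac1n\sum_{i=1}^n\delta_{X_i}\longrightarrow\alpha\qquad\text{weakly, a.s.}$$

The *first problem* concerns the Dirichlet diffusion tree [19, 20]. Let $a:[0,1)\to[0,\infty)$ be locally integrable, and let $A(t)=\int_0^ta(s)\,ds$. All particles start at $0$, and each one initially follows its predecessors. On a stretch traversed by $k$ of them, it leaves at rate $a(t)/k$ and then moves on its own. At a fork, it picks a branch with probability proportional to the number of predecessors that took it. The resulting genealogy is exchangeable. For which *divergence functions* $a$ is $\alpha\ll\lambda$?

The *second problem* concerns the $\Lambda$-Fleming–Viot process, where $\Lambda$ is a finite measure on $[0,1]$. In the $\Lambda$-coalescent [21], any given $k\ge2$ out of $b$ blocks merge at rate
$$\int x^{k-2}(1-x)^{b-k}\,\Lambda(dx).$$
Let $\tau_{ij}$ be the time at which $i$ and $j$ coalesce, and let $T_{ij}=\min(\tau_{ij},1)$. Give the blocks present at time $1$ independent starting points with a common law $\nu$. By the lookdown construction [4, 7], $\alpha$ is distributed as the state at time $1$ of the $\Lambda$-Fleming–Viot process started at $\nu$, with the motion as mutation. Time $t$ is obtained on replacing $(\Lambda,\sigma)$ by $(t\Lambda,t\sigma)$. For which $\Lambda$ is $\alpha\ll\lambda$?

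## 2. Motivations

The Dirichlet diffusion tree is used as a prior for unknown densities, so one wants to know whether it produces any. It has atoms if $A(1)<\infty$ and none if $A(1)=\infty$. In the second case, Neal [19] gave empirical evidence that some divergence functions yield absolutely continuous distributions while others do not. We know of no later criterion, even for the standard choice $a(t)=c/(1-t)$.

For $\Lambda=\delta_0$ and Brownian mutation, the Fleming–Viot process has a density exactly when $d=1$; see [6, 15] and the references there. The Beta cases are linked by [3] to stable superprocesses, whose absolute continuity was determined in [11]. For other $\Lambda$, bounds on the dimension of the support are available under assumptions on the coalescence rates [16]. We know of no criterion for general $\Lambda$.

If $T_{12}>0$ a.s., every $(X_1,\ldots,X_n)$ has a density. Berti, Pratelli and Rigo [2] showed that this property of an exchangeable sequence does not imply $\alpha\ll\lambda$. Their idea is to treat the predictive densities as a martingale, whose uniform integrability decides the question. A bound in $L_p$, with $p>1$, is then sufficient.

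We use this idea with a different filtration. Rather than observing finitely many particles until time $1$, we observe all of them until shortly before time $1$. The predictive densities are then explicit. When all particles start at one point, they are bounded in $L_2(P\otimes\lambda)$ if and only if $EU_1<\infty$, where
$$U_i=\lim_n\frac1n\sum_{j\le n,\ j\ne i}T_{ij}^{-\kappa}\qquad(0^{-\kappa}=\infty).$$
This condition is too strong in both problems. By following the martingale at the point $X_1$, we show that the exact condition is $U_1<\infty$ a.s.; see Theorem 1. Theorems 2 and 3 then solve the two problems.

Several ingredients are classical. That a finite potential gives a density is the usual argument for local times [12]. Following a martingale at a size-biased point goes back to [13, 18]. Second moment criteria are known to be sharp for hitting problems on trees [9, 17]. Thresholds of entropy type, for regular trees with geometrically shrinking displacements, are in [1]. The new part of Theorem 1 is the necessity of $U_1<\infty$. It requires no regularity of the tree, and so it also decides the critical cases.

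## 3. Lebesgue decomposition along a genealogy

Put $r_k=2^{-k}$. Let $\mathcal G_l$ be generated by $\mathcal T$ and all the paths up to time $1-r_l$, and let $\mathcal G_\infty=\sigma(\bigcup_l\mathcal G_l)$. Since $X_i=W_i(1-)$ a.s., we may take each $X_i$ to be $\mathcal G_\infty$-measurable.

### 3.1. Preliminaries

Write $\operatorname{av}_jF_j=\lim_nn^{-1}\sum_{j\le n}F_j$, omitting the term of the distinguished label, if there is one. Call a function $\Theta$ of $(T,W)$ *symmetric* if it is unchanged by finite permutations of the labels $2,3,\ldots$.

Each sequence $(F_j)_{j\ge2}$ used below is permuted along with these labels. By de Finetti's theorem, it is conditionally i.i.d. given its directing measure and any symmetric $\Theta$. Hence averages of nonnegative terms exist a.s. They are integrals against the directing measure, even if the integrand depends on $\Theta$. Also,
$$E(\Theta F_2)=E(\Theta\operatorname{av}_jF_j)\qquad\text{for nonnegative }F_j\text{ and symmetric }\Theta\ge0.\tag{1}$$
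The same facts hold when another label, or no label, is distinguished. For uniformly bounded terms, averages commute with conditional expectations by dominated convergence.

Let $m_i(r)=\operatorname{av}_j1\{T_{ij}\le r\}$. Then
$$U_i=1+\kappa\int_0^1r^{-1-\kappa}m_i(r)\,dr.\tag{2}$$

For a Borel set $B\subset[0,1]$, let $\alpha_B$ be the a.s. weak limit of $n^{-1}\sum_{j=2}^n1_B(T_{1j})\delta_{X_j}$. Define
$$f_{B,l}(x)=\operatorname{av}_j\,1_B(T_{1j})\,p_{r_l}\bigl(x-W_j(1-r_l)\bigr),\qquad f_B(x)=\liminf_lf_{B,l}(x).$$
Since $p_{r_l}$ is bounded and continuous, these averages exist a.s. for all $x$ at once. For $B=[0,1]$ we write $f_l$ and $f$. These two functions are unchanged by all finite permutations of the labels.

Given $\mathcal G_l$, the variable $X_j$ has density $p_{r_l}(\cdot-W_j(1-r_l))$. So $f_{B,l}$ is the density of the predictive measure $E(\alpha_B\mid\mathcal G_l)$. Equivalently, on $\mathcal G_l\otimes\mathcal B$, the finite measure
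$$Q(d\omega,dx)=P(d\omega)\,\alpha_B(\omega)(dx)$$
has density $f_{B,l}$ with respect to $P\otimes\lambda$.

We apply the martingale form of the Lebesgue decomposition ([8], Section 4.3), after replacing $\lambda$ by an equivalent probability. It states that these densities converge in $[0,\infty]$, almost everywhere for both measures. The limit is the density of the absolutely continuous part of $Q$ on $\mathcal G_\infty\otimes\mathcal B$, and the singular part is the restriction of $Q$ to the set where the limit is infinite. As $\mathcal B$ is countably generated, it follows that, a.s.,
$$\alpha_B(dx)=f_B(x)\,\lambda(dx)+1\{f_B(x)=\infty\}\,\alpha_B(dx),\qquad\lambda\{f_B=\infty\}=0.\tag{3}$$

Finally, we need Feller's test [10]. Let $S_n$ be the partial sums of centered i.i.d. variables with variance $v>0$ and finite third absolute moment. For positive nondecreasing $\psi$, put
$$J(\psi)=\sum_n\frac{\psi(n)}{n}\,e^{-\psi(n)^2/2}.$$
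Then $P\bigl(S_n<-\psi(n)\sqrt{vn}\text{ infinitely often}\bigr)$ is $0$ if $J(\psi)<\infty$ and $1$ if $J(\psi)=\infty$.

### 3.2. Results

**Theorem 1.** *For every exchangeable genealogy,*
$$\{f(X_i)<\infty\}=\{U_i<\infty\}\qquad\text{a.s.}$$
*Hence the absolutely continuous part of $\alpha$ is the a.s. weak limit of $n^{-1}\sum_{i\le n}1\{U_i<\infty\}\delta_{X_i}$. In particular, $\alpha\ll\lambda$ a.s. if and only if $U_1<\infty$ a.s., and $\alpha\perp\lambda$ a.s. if and only if $U_1=\infty$ a.s.*

*Proof.* The consequences follow from the first statement and (3), because the $X_i$ are i.i.d. with law $\alpha$ given $(\alpha,f)$. By exchangeability, we may take $i=1$.

Adding up independent increments gives
$$E\bigl\{p_{r_l}(X_1-W_j(1-r_l))\mid\mathcal T\bigr\}=p_{2\max(T_{1j},r_l)}(Z_1-Z_j)\le p_2(0)\,T_{1j}^{-\kappa}.\tag{4}$$
Averaging over $j$ and using Fatou's lemma, we get $E\{f(X_1)\mid\mathcal T\}\le p_2(0)U_1$. Thus $f(X_1)<\infty$ a.s. on $\{U_1<\infty\}$.

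For the converse, fix an integer $M\ge1$ and let
$$g_j=P\{f(X_j)\le M\mid\mathcal T\}.$$
We must show that $g_1=0$ a.s. on $\{U_1=\infty\}$. If $m_1(0)>0$, then $\alpha$ has an atom at $X_1$, so that $f(X_1)=\infty$ by (3). It remains to prove that the event
$$H=\{U_1=\infty,\ m_1(0)=0,\ g_1>0\}\in\mathcal T$$
is null. By (2), on $H$ one has $m_1(r)>0$ for all $r>0$.

*Step 1: the close relatives of particle 1 carry a fixed share of $g$.* For $\varepsilon>0$, let
$$G_i(k)=\operatorname{av}_j\,g_j1\{T_{ij}\le r_k\},\qquad N_i=\inf\{k\ge1:G_i(k)<\varepsilon\,m_i(r_k)\}.$$
Note that $m_1(r_k)>0$ on $\{N_1=k\}$. If $T_{12}\le r_k$, the $T$-balls of radii $r_1,\ldots,r_k$ about $1$ and $2$ coincide. In that case $m_1(r_k)=m_2(r_k)$, and $N_1=k$ if and only if $N_2=k$. Apply (1), exchange the labels $1$ and $2$, and apply (1) again:
$$\begin{aligned}
E\bigl(g_11\{N_1=k\}\bigr)&=E\Bigl(\frac{g_1\,1\{N_1=k,\ T_{12}\le r_k\}}{m_1(r_k)}\Bigr)=E\Bigl(\frac{g_2\,1\{N_1=k,\ T_{12}\le r_k\}}{m_1(r_k)}\Bigr)\\
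&=E\Bigl(\frac{G_1(k)}{m_1(r_k)}1\{N_1=k\}\Bigr)\le\varepsilon P(N_1=k).
\end{aligned}$$
Summing over $k$ gives $E(g_11\{N_1<\infty\})\le\varepsilon$. Since $\varepsilon$ is arbitrary,
$$\delta:=\frac12\inf_{k\ge1}\frac{G_1(k)}{m_1(r_k)}>0\qquad\text{a.s. on }H.$$

*Step 2: choice of scales.* For $k\ge1$, put $B_k=(r_{k+1},r_k]$ and $C_k=\{j:T_{1j}\in B_k\}$. Define
$$q_k=\operatorname{av}_j1_{C_k}(j),\qquad q_k'=\operatorname{av}_j\,g_j1_{C_k}(j),\qquad b_k=r_k^{-\kappa}q_k,$$
and let $K=\{k:q_k'\ge\delta q_k\}$. On $H$, we have
$$m_1(r_k)=\sum_{l\ge k}q_l,\qquad G_1(k)=\sum_{l\ge k}q_l',\qquad\sum_kb_k=\infty.$$
Since $q_l'\le q_l$ for all $l$, and $q_l'<\delta q_l$ for $l\notin K$,
$$\sum_{l\ge k,\ l\in K}q_l\ \ge\ G_1(k)-\delta m_1(r_k)\ \ge\ \delta m_1(r_k)\ \ge\ \delta q_k.$$
Multiply by $r_k^{-\kappa}$ and sum over $k$. As $\sum_{k\le l}r_k^{-\kappa}\le(1-2^{-\kappa})^{-1}r_l^{-\kappa}$, this yields
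$$\sum_{k\in K}b_k=\infty\qquad\text{a.s. on }H.\tag{5}$$

*Step 3: the contribution of one scale.* From now on, fix a typical value of $(T,Z)$ in $H$. Write $P_{\mathcal T}$ and $E_{\mathcal T}$ for the conditional law and expectation. Let
$$V_k=\min\{M,\ f_{B_k}(X_1)\}.$$
Since $f_l\ge\sum_kf_{B_k,l}$ everywhere, we have $f\ge\sum_kf_{B_k}$, and so $f(X_1)\ge\sum_kV_k$.

Given $W_1$, the families $(W_j)_{j\in C_k}$, $k\ge1$, are independent. Hence the $V_k$ are conditionally independent given $W_1$. Moreover, for $j\in C_k$ and $l>k$,
$$E_{\mathcal T}\bigl\{p_{r_l}(X_1-W_j(1-r_l))\mid W_1\bigr\}=p_{T_{1j}}\bigl(X_1-W_1(1-T_{1j})\bigr)\le c_1r_k^{-\kappa},$$
where $c_1=2^\kappa p_1(0)$. By Fatou's lemma,
$$E_{\mathcal T}(V_k\mid W_1)\le c_1b_k.\tag{6}$$

We next bound $E_{\mathcal T}V_k$ from below for $k\in K$. Let $Y_k=W_1(1-r_{k+1})$. For $j\in C_k$, the variable $X_j-Y_k$ has density $p_s$ with $s=2T_{1j}-r_{k+1}\le2r_k$. By scaling, there is an integer $L$, depending on $\delta$ but not on $j$ or $k$, such that
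$$P_{\mathcal T}\bigl(|X_j-Y_k|>Lr_k^{1/\gamma}\bigr)\le\delta/2.$$
Consider the symmetric random set
$$D_k=\bigl\{x:f_{B_k}(x)\le M,\ |x-Y_k|\le Lr_k^{1/\gamma}\bigr\}.$$
Because $f_{B_k}\le f$, we have $P_{\mathcal T}(X_j\in D_k)\ge g_j-\delta/2$ for $j\in C_k$. Averaging over $j$,
$$E_{\mathcal T}\,\alpha_{B_k}(D_k)\ge q_k'-\delta q_k/2\ge\delta q_k/2.$$

All particles of $C_k$ have left particle $1$ before time $1-r_{k+1}$. Thus $X_1-Y_k$ has density $p_{r_{k+1}}$ and is independent of $(Y_k,f_{B_k})$. Let $c_2>0$ be the minimum of $p_1$ on the ball of radius $2^{1/\gamma}L$ about $0$. By (3), $\alpha_{B_k}$ has density $f_{B_k}$ on $D_k$. Therefore, for $k\in K$,
$$\begin{aligned}
E_{\mathcal T}V_k&\ge E_{\mathcal T}\int_{D_k}f_{B_k}(x)\,p_{r_{k+1}}(x-Y_k)\,\lambda(dx)\\
&\ge c_2r_k^{-\kappa}\,E_{\mathcal T}\,\alpha_{B_k}(D_k)\ \ge\ c_3b_k,
\end{aligned}\tag{7}$$
where $c_3=c_2\delta/2$.

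*Step 4: summing the scales.* Let $\Sigma_n$ and $s_n$ be the sums of $V_k$ and $b_k$, respectively, over $k\in K$ with $k\le n$. By (6), (7) and conditional independence,
$$E_{\mathcal T}\Sigma_n\ge c_3s_n,\qquad E_{\mathcal T}\Sigma_n^2\le Mc_1s_n+c_1^2s_n^2.$$
By (5), $s_n\to\infty$. The Paley–Zygmund inequality now gives $\liminf_nP_{\mathcal T}(\Sigma_n\ge c_3s_n/2)>0$. Hence $P_{\mathcal T}(\sum_kV_k=\infty)>0$.

Let $\mathcal I_k$ be generated by the increments of $W_1$ on $[1-r_k,1-r_{k+1}]$ and the increments of $W_j$ on $[1-r_k,1]$ for $j\in C_k$. These $\sigma$-fields are independent under $P_{\mathcal T}$. The variable $V_k$ depends only on the differences $X_1-W_j(1-r_l)$ with $j\in C_k$ and $l>k$. So it is measurable with respect to $\sigma(\mathcal I_k,\mathcal I_{k+1},\ldots)$. By Kolmogorov's zero–one law, $\sum_kV_k=\infty$ with $P_{\mathcal T}$-probability one.

Thus $f(X_1)=\infty$ with $P_{\mathcal T}$-probability one, contradicting $g_1>0$. Hence $P(H)=0$. $\square$

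We turn to the first problem. Let $\xi$ be the subordinator with no drift and Lévy measure $dz/(e^z-1)$ on $(0,\infty)$. All moments of $\xi(1)$ are finite, and its mean and variance are
$$\mu=\pi^2/6,\qquad v=2\zeta(3).$$

**Theorem 2.** *Consider the Dirichlet diffusion tree with an arbitrary divergence function $a$. The condition*
$$\int_0^1(1-t)^{-1-\kappa}\,e^{-\xi(A(t))}\,dt<\infty\tag{8}$$
*has probability $1$ or $0$. In the first case $\alpha\ll\lambda$ a.s., and in the second $\alpha\perp\lambda$ a.s. Further, let $\psi\ge1$ be nondecreasing, and put*
$$h(u)=\mu u-\psi(u)\sqrt{vu}.$$

*(i) If $J(\psi)<\infty$ and $h(A(t))\ge\kappa\log\frac1{1-t}$ for all $t$ near $1$, then $\alpha\ll\lambda$ a.s.*

*(ii) If $J(\psi)=\infty$ and $h(A(t))\le\kappa\log\frac1{1-t}$ for all $t$ near $1$, then $\alpha\perp\lambda$ a.s.*

*In particular, for $a(t)=c/(1-t)$, the measure $\alpha$ is a.s. absolutely continuous if $c>6\kappa/\pi^2$, and a.s. singular if $c\le6\kappa/\pi^2$.*

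*Proof.* Let $\bar m(t)=\operatorname{av}_j1\{1-T_{1j}>t\}$ be the proportion of particles still with particle $1$ at time $t$. We first identify its law, which is that of a tagged fragment in the sense of [5].

Take $1>t_2\ge\cdots\ge t_n\ge0$. Suppose that each $i\in\{2,\ldots,j-1\}$ is still with particle $1$ at time $t_i$. Up to time $t_j$, particle $j$ then sees a single path, traversed by $j-1$ predecessors. It stays on that path with probability $\exp\{-A(t_j)/(j-1)\}$. Consequently,
$$E\prod_{j=2}^n\bar m(t_j)=P(1-T_{1j}>t_j,\ 2\le j\le n)=\exp\Bigl\{-\sum_{j=2}^n\frac{A(t_j)}{j-1}\Bigr\}.$$
The Laplace exponent $\Phi$ of $\xi$ satisfies
$$\Phi(k)-\Phi(k-1)=\int_0^\infty e^{-kz}\,dz=\frac1k.$$
By independence of increments, $E\prod_je^{-\xi(A(t_j))}$ has the same value as above. The processes $\bar m$ and $e^{-\xi(A(\cdot))}$ are bounded and right-continuous, so they have the same law.

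Since $m_1(r)=\bar m(1-r)$ for all but countably many $r$, (2) shows that $P(U_1<\infty)$ equals the probability of (8). If $A(1)<\infty$, this probability is $0$. Otherwise, (8) is a tail event for the increments of $\xi$. The first assertion now follows from Theorem 1.

Put $\tilde A(s)=A(1-e^{-s})$. The integral in (8) becomes
$$\int_0^\infty\exp\{\kappa s-\xi(\tilde A(s))\}\,ds.\tag{9}$$

Assume the hypotheses of (i). Then $\psi\to\infty$. For large $n$, let $\psi_1(n)=\min(\psi(n),\log n)$ and $\psi_2=\psi_1-1/\psi_1$. The function $\psi_2$ is eventually positive and nondecreasing, and $J(\psi_2)<\infty$. By Feller's test, a.s. for large $n$,
$$\xi(n)\ge\mu n-\psi(n)\sqrt{vn}+\frac{\sqrt{vn}}{\log n}.$$
Take $n=\lfloor\tilde A(s)\rfloor$, which is at least $\kappa s/\mu-1$ for large $s$. Then
$$\xi(\tilde A(s))\ge\kappa s-\mu+\frac{\sqrt{vn}}{\log n},$$
so (9) is finite.

Assume the hypotheses of (ii). We may suppose $A(1)=\infty$. Choose $u_n$ with $\tilde A(u_n)=n$; then $u_n\to\infty$. By Feller's test, a.s. $\xi(n)\le h(n)\le\kappa u_n$ for infinitely many $n$. For such $n$, the integrand in (9) is at least $e^{-\kappa}$ on $[u_n-1,u_n]$. Thus (9) is infinite.

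Finally, for $a(t)=c/(1-t)$ one has $\tilde A(s)=cs$. If $c\mu>\kappa$, apply (i) with $\psi(u)=\log(e+u)$. If $c\mu\le\kappa$, apply (ii) with $\psi=1$. $\square$

The second problem also has a zero–one answer. Below, $1/x=\infty$ at $x=0$.

**Theorem 3.** *Let $\alpha$ be the state of the $\Lambda$-Fleming–Viot process at a fixed positive time, with any initial law. Put*
$$I=\int_0^1\!\int_{[0,1]}\min\{1/x,\ r^{-\kappa}\}\,\Lambda(dx)\,dr.$$
*Then $\alpha\ll\lambda$ a.s. if $I<\infty$, and $\alpha\perp\lambda$ a.s. if $I=\infty$. The condition $I<\infty$ always holds when $d<\gamma$. Otherwise, it amounts to*
$$\int\log(1/x)\,\Lambda(dx)<\infty\quad\text{if }d=\gamma,\qquad\int(1/x)^{1-\gamma/d}\,\Lambda(dx)<\infty\quad\text{if }d>\gamma.$$

*Proof.* The explicit forms follow by integrating in $r$, separately on the two sides of $r=x^{1/\kappa}$. Finiteness of $I$ is unaffected by multiplying $\Lambda$ by a positive constant, so we may take the time to be $1$. By Theorem 1, it suffices to study $U_1$.

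Restrict the coalescent to $\{1,\ldots,n\}$. For $u>0$ and $0\le r\le1$, define
$$U_j^{(n)}=\frac1n\sum_{i\le n,\ i\ne j}T_{ij}^{-\kappa},\qquad Y(r)=\frac un\sum_{j=2}^n\tau_{1j}^{-\kappa}1\{\tau_{1j}\le r\}.$$
Then $U_j^{(n)}\to U_j$ a.s. and
$$u(U_1^{(n)}-1)\le Y(1)\le uU_1^{(n)}.$$
For each block $C$ present at time $r$ and not containing $1$, let
$$y_C=1-\exp\{-u|C|r^{-\kappa}/n\}.$$

Suppose there are $b$ blocks. The block of $1$ absorbs exactly a given set of $k\ge1$ other blocks at rate
$$\int x^{k-1}(1-x)^{b-1-k}\,\Lambda(dx).\tag{10}$$
When this happens, $e^{-Y}$ is multiplied by the product of $1-y_C$ over the absorbed blocks. Summing over all such sets, we find that $e^{-Y(r)}$ has drift $-R(r)e^{-Y(r)}$, where
$$R(r)=\int\frac{1-\prod_C(1-xy_C)}{x}\,\Lambda(dx).$$
At $x=0$, the integrand is $\sum_Cy_C$. Since $R\le n\Lambda([0,1])$, the process $\exp\{-Y(r)+\int_0^rR\}$ is a bounded martingale. Hence
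$$E\exp\Bigl\{-Y(1)+\int_0^1R(r)\,dr\Bigr\}=1.\tag{11}$$

Suppose $I<\infty$. As $\sum_Cy_C\le ur^{-\kappa}$,
$$\int_0^1R(r)\,dr\le I(u):=\int_0^1\!\int\min\{1/x,\ ur^{-\kappa}\}\,\Lambda(dx)\,dr.$$
Letting $n\to\infty$ in (11) gives $Ee^{-uU_1}\ge e^{-u-I(u)}$. By dominated convergence, $I(u)\to0$ as $u\to0$. Thus $U_1<\infty$ a.s.

Suppose instead that $I=\infty$ and $P(U_1<\infty)>0$, and take $u=1$. By exchangeability, $\operatorname{av}_j1\{U_j\le M\}>0$ a.s. on $\{U_1\le M\}$. So there are $M>0$ and $w\in(0,1)$ for which
$$F=\bigl\{U_1\le M,\ \operatorname{av}_j1\{U_j\le M\}>3w\bigr\}$$
has positive probability.

Let $F_n$ be the event that $U_1^{(n)}\le M+1$ and that at least $2wn$ labels $j\le n$ satisfy $U_j^{(n)}\le M+1$. The expected number of $j\le n$ with $U_j\le M$ and $U_j^{(n)}>M+1$ is $o(n)$. Therefore $\liminf_nP(F_n)\ge P(F)>0$.

Choose $\rho\in(0,1)$ with $(M+2)\rho^\kappa\le w$, and let $n^{-1/\kappa}\le r\le\rho$. If $U_j^{(n)}\le M+1$, the block $C$ of $j$ at time $r$ satisfies
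$$\frac{|C|}{n}\le\frac1n+(M+1)r^\kappa\le(M+2)r^\kappa.\tag{12}$$
On $F_n$, the block of $1$ thus has at most $wn$ labels. Hence at least $wn$ labels lie in other blocks satisfying (12). By concavity of $z\mapsto1-e^{-z}$,
$$\sum_Cy_C\ge\eta r^{-\kappa},\qquad\text{where }\eta=w\,\frac{1-e^{-(M+2)}}{M+2}<1.$$
Now use $\prod_C(1-xy_C)\le\exp(-x\sum_Cy_C)$ and $1-e^{-z}\ge\frac12\min(1,z)$. On $F_n$, we obtain
$$\int_0^1R(r)\,dr\ge L_n:=\frac\eta2\int_{n^{-1/\kappa}}^{\rho}\int\min\{1/x,\ r^{-\kappa}\}\,\Lambda(dx)\,dr.$$
Since $I=\infty$, the constants $L_n$ tend to infinity. But (11) gives $P(F_n)\,e^{L_n-M-1}\le1$, a contradiction. Hence $U_1=\infty$ a.s. $\square$

We add three remarks.

First, Theorem 1 of [2] states that $\alpha\ll\lambda$ a.s. implies that $P(X_{n+1}\in\cdot\mid X_1,\ldots,X_n)$ converges to $\alpha$ a.s. in total variation. This applies in all the absolutely continuous cases above. In the singular cases with $T_{12}>0$ a.s., these predictive measures have densities, so each of them is singular with respect to $\alpha$. Thus, when $T_{12}>0$ a.s., Theorems 2 and 3 also characterize convergence in total variation.

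Second, the proof of Theorem 2 uses only exchangeability and the leaving rates. It therefore covers the Pitman–Yor diffusion tree [14], with parameters $0\le\beta<1$ and $\theta\ge-2\beta$. There, the rate $a(t)/k$ is replaced by $a(t)\Gamma(k-\beta)/\Gamma(k+1+\theta)$. One takes as Lévy measure of $\xi$ the image, under $y\mapsto\log(1/y)$, of
$$\frac{y^{-\beta}(1-y)^{\theta+\beta-1}}{\Gamma(1+\theta+\beta)}\,dy,\qquad0<y<1.$$
The beta integral gives $\Phi(k)-\Phi(k-1)=\Gamma(k-\beta)/\Gamma(k+1+\theta)$, as required. With $\mu$ and $v$ the mean and variance of the new $\xi(1)$, the threshold for $a(t)=c/(1-t)$ is $c=\kappa/\mu$.

Third, the proof of Theorem 3 uses the coalescent only through exchangeability and (10). It therefore covers the $\Xi$-Fleming–Viot processes of [4], which allow simultaneous multiple mergers. For them, (10) holds with
$$\Lambda=\Xi\{0\}\,\delta_0+\int_{\mathbf x\ne0}\frac{\sum_ix_i^2\,\delta_{x_i}}{\sum_ix_i^2}\,\Xi(d\mathbf x).$$

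The following examples show that the criteria cannot be read off from a power-law index or from a second moment.

**Example 4.** Let $\gamma=2$. For the $\mathrm{Beta}(2-b,b)$ law $\Lambda$, with $1<b<2$, Theorem 3 gives a density exactly when $d<2/(b-1)$. This agrees with the condition for stable superprocesses [11].

Next, let
$$\Lambda(dx)=\frac{dx}{x\,\log^q(e/x)},\qquad q>1.$$
For every $q$, the function $\Lambda([0,x])$ is slowly varying at $0$. The state has a density for $d=1$ and is singular for $d\ge3$. In the plane, it has a density if $q>2$ and is singular if $q\le2$.

**Example 5.** Let $\gamma=2$ and $a(t)=c/(1-t)$, with $c>0$. Then $P(T_{12}\le r)=r^c$. All particles start at $0$, so (4) yields
$$E\int f_l^2\,d\lambda=Ef_l(X_1)=p_2(0)\,E\bigl\{\max(T_{12},r_l)^{-d/2}\bigr\}.$$
This is bounded in $l$ if and only if $c>d/2$. When $\alpha\ll\lambda$ a.s., one has $f_l=E(f\mid\mathcal G_l)$ almost everywhere. By Jensen's inequality and Fatou's lemma, $E\int f^2\,d\lambda=\sup_lE\int f_l^2\,d\lambda$ in that case. Together with Theorem 2, this gives three regimes.

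- If $c\le3d/\pi^2$, then $\alpha$ is a.s. singular and has no atoms, although every $(X_1,\ldots,X_n)$ has a density.
- If $3d/\pi^2<c\le d/2$, then $\alpha$ has a density $f$ a.s., and $E\int f^2\,d\lambda=\infty$.
- If $c>d/2$, then $\alpha$ has a density $f$ a.s., and $E\int f^2\,d\lambda<\infty$.

## References

[1] Benjamini, I., Gurel-Gurevich, O. and Solomyak, B. (2009). Branching random walk with exponentially decreasing steps, and stochastically self-similar measures. *Trans. Amer. Math. Soc.* **361** 1625–1643.

[2] Berti, P., Pratelli, L. and Rigo, P. (2013). Exchangeable sequences driven by an absolutely continuous random measure. *Ann. Probab.* **41** 2090–2102.

[3] Birkner, M., Blath, J., Capaldo, M., Etheridge, A., Möhle, M., Schweinsberg, J. and Wakolbinger, A. (2005). Alpha-stable branching and beta-coalescents. *Electron. J. Probab.* **10** 303–325.

[4] Birkner, M., Blath, J., Möhle, M., Steinrücken, M. and Tams, J. (2009). A modified lookdown construction for the Xi-Fleming–Viot process with mutation and populations with recurrent bottlenecks. *ALEA* **6** 25–61.

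[5] Bertoin, J. (2001). Homogeneous fragmentation processes. *Probab. Theory Related Fields* **121** 301–318.

[6] Dawson, D. A. and Hochberg, K. J. (1982). Wandering random measures in the Fleming–Viot model. *Ann. Probab.* **10** 554–580.

[7] Donnelly, P. and Kurtz, T. G. (1999). Particle representations for measure-valued population models. *Ann. Probab.* **27** 166–205.

[8] Durrett, R. (2019). *Probability: Theory and Examples*, 5th ed. Cambridge Univ. Press.

[9] Evans, S. N. (1992). Polar and nonpolar sets for a tree indexed process. *Ann. Probab.* **20** 579–590.

[10] Feller, W. (1946). The law of the iterated logarithm for identically distributed random variables. *Ann. of Math.* **47** 631–638.

[11] Fleischmann, K. (1988). Critical behavior of some measure-valued processes. *Math. Nachr.* **135** 131–147.

[12] Geman, D. and Horowitz, J. (1980). Occupation densities. *Ann. Probab.* **8** 1–67.

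[13] Kahane, J.-P. and Peyrière, J. (1976). Sur certaines martingales de Benoit Mandelbrot. *Adv. Math.* **22** 131–145.

[14] Knowles, D. A. and Ghahramani, Z. (2015). Pitman Yor diffusion trees for Bayesian hierarchical clustering. *IEEE Trans. Pattern Anal. Mach. Intell.* **37** 271–289.

[15] Konno, N. and Shiga, T. (1988). Stochastic partial differential equations for some measure-valued diffusions. *Probab. Theory Related Fields* **79** 201–225.

[16] Liu, H. and Zhou, X. (2012). The compact support property for the Λ-Fleming–Viot process with underlying Brownian motion. *Electron. J. Probab.* **17**, no. 73.

[17] Lyons, R. (1992). Random walks, capacity and percolation on trees. *Ann. Probab.* **20** 2043–2088.

[18] Lyons, R., Pemantle, R. and Peres, Y. (1995). Conceptual proofs of $L\log L$ criteria for mean behavior of branching processes. *Ann. Probab.* **23** 1125–1138.

[19] Neal, R. M. (2001). Defining priors for distributions using Dirichlet diffusion trees. Technical Report 0104, Dept. Statistics, Univ. Toronto.

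[20] Neal, R. M. (2003). Density modeling and clustering using Dirichlet diffusion trees. In *Bayesian Statistics* **7** 619–629. Oxford Univ. Press.

[21] Pitman, J. (1999). Coalescents with multiple collisions. *Ann. Probab.* **27** 1870–1902.
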